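\documentclass[journal,onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\gr}{gr}
\allowdisplaybreaks

\title{Optimal Interior Points for Centralized Multi-Node Exact Repair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the exact repair of $e$ simultaneous failures by a central node, in a storage system where any $k$ nodes recover the file and $d=k$ nodes take part in a repair. The storage-bandwidth tradeoff is known for $e=1$. For $1<e<k$, the only points known to be optimal were those certified by the cut-set bound. We construct a family of codes indexed by an integer $r$. We prove that, for every fixed $e$ and all large $k$, these codes are exactly optimal among linear codes for all $r$ up to a constant fraction of $k$. Between consecutive points of the family, the tradeoff is determined within a factor $1+O(1/r^2)$. For two failures, the codes are explicit and exist for any number $n$ of nodes over any field with at least $n$ elements. Their optimality then extends from the minimum bandwidth cooperative point until each helper sends almost half of its content. For $e\ge3$, the codes have $n=k+e$ nodes. The converse is a subspace analogue of a theorem of Ahlswede and Katona on disjoint pairs of edges. We prove it by following Harder--Narasimhan filtrations as nodes are deleted one at a time.
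\end{abstract}

\section{Introduction}

Large storage systems often lose several nodes before a repair begins, either because failures are correlated or because repair is postponed on purpose. Regenerating codes \cite{dimakis} trade storage space for repair traffic when one node fails. Centralized multi-node repair \cite{ZW,rawat} extends this model to $e$ failures. A file of size $\M$ is spread over $n$ nodes of size $\alpha$, any $k$ of which determine it. When $e$ nodes fail, a central node downloads $\beta$ symbols from each of $d$ helpers and rebuilds all $e$ of them.

Zorgui and Wang \cite{ZW} found the tradeoff between $\alpha$ and $\beta$ under \emph{functional} repair, where it equals the cut-set bound. They also showed that much of this curve cannot be reached under \emph{exact} repair, where the lost contents must be reproduced. They left open where the exact-repair tradeoff lies in the interior.

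In this work we take $d=k$, the case in which the single-failure problem has been solved. For linear codes and every $e\ge2$, we determine a number of interior points of the exact-repair tradeoff that grows linearly with $k$.

\subsection{Related work}

For $e=1$, Tian \cite{tian433} separated the exact and functional tradeoffs by a positive gap. When $d=k$, layered codes \cite{layered} and determinant codes \cite{det} are optimal. This was proved for linear codes in \cite{PK,EMT,duursma}, and recently for all codes by Tian \cite{tian26}.

Much less is known for $1<e<k$. Minimum bandwidth cooperative repair (MBCR) codes \cite{WZ} can be used for centralized repair \cite{rawat}, and they lie on the functional tradeoff when $k\equiv1 \bmod e$ \cite{ZW}. Zorgui and Wang \cite{ZW2} adapted layered codes to $e$ failures and showed that one of the resulting interior points meets the cut-set bound. The cost of repairing several nodes with determinant codes and with moulin codes was computed in \cite{EM19,DLW}. To our knowledge, every earlier proof of optimality for $1<e<k$ rests on the cut-set bound. One can also merge the nodes into groups of size $e$ and apply \cite{tian26}, but the resulting bound is not tight (Remark \ref{rem:compare}).

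Our constructions use the parity checks of layered and determinant codes, in the exterior-algebra language of \cite{DLW}. Our converse starts from the parity-check viewpoint of \cite{PK,EMT}. It leads to a problem on subspaces whose one-dimensional case asks for the fewest disjoint pairs in a family of $e$-sets of given size. That question was solved for $e=2$ by Ahlswede and Katona \cite{AK}, and for small families by Das, Gan and Sudakov \cite{DGS}. Their arguments move individual sets, and we do not know how to apply them to subspaces. We use instead the filtration of Harder and Narasimhan \cite{HN}, which was brought to coding theory, for a different purpose, in \cite{randriam}. The use of binomial coefficients with a real parameter follows Lov\'asz's form of the Kruskal--Katona theorem \cite{lovasz}.

\subsection{Contributions of the paper}

\begin{itemize}
\item We construct exact-repair codes indexed by $r=2,\dots,k$ (Theorem \ref{thm:codes}). The case $r=2$ is the MBCR point. For $e=2$, the codes are explicit and exist for every $n$.
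\item We prove an outer bound for linear codes that passes through the $r$-th point for all $r\le\rho k$ (Theorem \ref{thm:converse}). Here $k$ is large and $\rho$ is any constant below an explicit $\rho_e>0$. For two failures, $\rho_2=1-1/\sqrt2$, which corresponds to $\beta/\alpha=1/2$.
\item We deduce that these points are optimal, and we locate the tradeoff between them within a factor $1+O(1/r^2)$ (Corollary \ref{cor:optimal}).
\item The outer bound follows from an inequality for pairs of complementary subspaces indexed by $e$-sets (Theorem \ref{thm:subspace}), which holds over every field and in every dimension.
\end{itemize}

We do not determine the whole tradeoff, and the converse is proved for linear codes only. Table \ref{tab:summary} summarizes the situation.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
 & Optimal points & Number of nodes & Optimal among\\
\hline
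$e=1$ \cite{det,tian26} & all & any $n$ & all codes\\
\hline
$e=2$ (this paper) & $2\le r\le 0.29k$, $k$ large & any $n$ & linear codes\\
\hline
$e\ge3$ (this paper) & $2\le r\le\rho k$, $\rho<\rho_e$, $k$ large & $n=k+e$ & linear codes\\
\hline
\end{tabular}
\caption{Optimal points of the exact-repair tradeoff for $d=k$.}
\label{tab:summary}
\end{table}

\subsection{Organization of the paper}

Section \ref{sec:tradeoff} gives the model and the main results. Section \ref{sec:codes} contains the constructions, and Section \ref{sec:converse} proves the outer bound. Section \ref{sec:conclusion} lists open problems. The proof of one lemma is deferred to the Appendix.

{\bf Notation.} We write $[n]=\{1,\dots,n\}$ and $z_+=\max(z,0)$. For real $z$, $\binom zj=z(z-1)\cdots(z-j+1)/j!$. Throughout, $N=k+e$. The constants implied by $O(\cdot)$ and $\Omega(\cdot)$ depend only on $e$ and on the fixed parameters $\rho,\theta,\omega$ introduced below.

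\section{Exact-repair storage-bandwidth tradeoff}\label{sec:tradeoff}

\subsection{System model}

Let $2\le e\le k$ and $n\ge k+e$. A linear $(\M,n,k,e,\alpha,\beta)$ code over a field $\F$ is an $\M$-dimensional subspace of $(\F^\alpha)^n$. Node $l$ stores the $l$-th component $w_l$ of a codeword. We require two properties.
\begin{itemize}
\item \emph{Reconstruction:} any $k$ components determine the codeword.
\item \emph{Regeneration:} for any set $E$ of $e$ nodes and any $k$ other nodes, each of these $k$ helpers can send $\beta$ linear combinations of its symbols so that $(w_l)_{l\in E}$ is determined.
\end{itemize}
The messages may depend on $E$ and on the set of helpers. The normalized storage and bandwidth are $\alpha/\M$ and $\beta/\M$.

\subsection{Main results}

For integers $2\le r\le k$, let
\begin{align}\label{eq:params}
\alpha_r=\binom Nr-\binom kr,\qquad
\beta_r=\binom Nr-2\binom kr+\binom{k-e}r,\qquad
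\M_r=N\alpha_r-e\binom Nr .
\end{align}

\begin{theorem}\label{thm:codes}
A linear $(\M_r,n,k,e,\alpha_r,\beta_r)$ code exists in each of the following cases:
\begin{enumerate}
\item $n=k+e$ and $\F$ is large enough;
\item $e=2$, $n\ge k+2$ is arbitrary, and $|\F|\ge n$.
\end{enumerate}
\end{theorem}

To state the converse, we interpolate \eqref{eq:params}. For real $r$, let
\begin{align}\label{eq:bc}
x(r)=\frac{\binom{N-r}e}{\binom Ne},\qquad
y(r)=\frac{\binom{N-r}{2e}}{\binom N{2e}},\qquad
b(r)=1-x(r),\qquad c(r)=1-2x(r)+y(r).
\end{align}
For $1<r\le k$, put
\begin{align*}
\bar\alpha(r)=\frac{b(r)}{Nb(r)-e},\qquad \bar\beta(r)=\frac{c(r)}{Nb(r)-e}.
\end{align*}
For integer $r$ we have $b(r)=\alpha_r/\binom Nr$ and $c(r)=\beta_r/\binom Nr$. Hence $(\bar\alpha(r),\bar\beta(r))=(\alpha_r/\M_r,\beta_r/\M_r)$. Finally, define
\begin{align*}
\rho_2=1-\frac1{\sqrt2},\qquad \rho_e=\frac{2}{e(e-1)(e^2-e+2)}\quad(e\ge3).
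\end{align*}

\begin{theorem}\label{thm:converse}
Fix $e\ge2$ and $0<\rho<\rho_e$. There is a $k_0$ such that the following holds for all $k\ge k_0$, all $n\ge k+e$, all fields, and all real $r\in(1,\rho k]$. Every linear $(\M,n,k,e,\alpha,\beta)$ code with $\alpha/\M=\bar\alpha(r)$ satisfies $\beta/\M\ge\bar\beta(r)$.
\end{theorem}

\begin{corollary}\label{cor:optimal}
Let $e,\rho,k$ be as in Theorem \ref{thm:converse}, and suppose that $e=2$ or $n=k+e$.
\begin{enumerate}
\item For every integer $r\in[2,\rho k]$, the minimum of $\beta/\M$ over all linear codes with $\alpha/\M\le\alpha_r/\M_r$ equals $\beta_r/\M_r$.
\item For every real $r\in[2,\rho k]$, the optimal normalized bandwidth of linear codes at normalized storage $\bar\alpha(r)$ lies between $\bar\beta(r)$ and $(1+O(1/r^2))\bar\beta(r)$.
\end{enumerate}
\end{corollary}

Both statements are proved in Section \ref{sec:proof}.

\begin{remark}\label{rem:compare}
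Codes are conveniently compared through $b=e\alpha/(N\alpha-\M)$ and $c=e\beta/(N\alpha-\M)$. The number $b$ determines $\alpha/\M$, and $c/b=\beta/\alpha$. Let $e=2$, and let $q=1-r/N$ be fixed as $k$ grows. Up to terms of order $N^{-2}$, the three relevant curves are
\begin{align*}
c&=b^2-2q^2(1-q^2)/N &&\text{(lower bound from \cite{tian26}, pairing the nodes, $k$ even)},\\
c&=b^2-4q^3(1-q)/N &&\text{(Theorem \ref{thm:codes})},\\
c&=b^2-q^2(1-q^2)/N &&\text{(layered codes of \cite{ZW2})}.
\end{align*}
For $1/\sqrt2<q<1$, the middle curve is the true one for linear codes, and neither of the others is tight. For $q<1/3$, that is, for $\beta/\alpha>8/9$, the layered codes are better than ours. So some upper limit on $r/k$ in Theorem \ref{thm:converse} is necessary.
\end{remark}

\section{Exact-repair code constructions}\label{sec:codes}

\subsection{Construction when $n=k+e$}

We use $e$ parity checks for each $r$-subset of the nodes. Let $U=\F^N$ have basis $u_1,\dots,u_N$, and let $X=\F^e\otimes\Lambda^rU$. The space $X$ has a basis $\varepsilon_\iota\otimes u_J$, where $\iota\in\mathbb Z/e\mathbb Z$ and $J$ is an $r$-subset of $[N]$.

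For each node $l$ and each $0\le i<e$, choose a vector $g_{l,i}\in\F^e$ and a linear map
\[
A_{l,i}:\F^{N-1-i}\to\mathrm{span}(u_j:j\ne l).
\]
Node $l$ stores $w_l=(w_{l,0},\dots,w_{l,e-1})$, where $w_{l,i}\in\Lambda^{r-1}\F^{N-1-i}$. This amounts to $\sum_{i<e}\binom{N-1-i}{r-1}=\alpha_r$ symbols. The code is defined by
\begin{align}\label{eq:checks}
\sum_{l=1}^N H_l(w_l)=0,\qquad
H_l(w_l)=\sum_{i=0}^{e-1}g_{l,i}\otimes\bigl(u_l\wedge(\Lambda^{r-1}A_{l,i})(w_{l,i})\bigr)\in X .
\end{align}

\begin{IEEEproof}[Proof of Theorem \ref{thm:codes}, case 1]
The dimension of the code is at least $N\alpha_r-\dim X=\M_r$. For an $e$-set $E$, let $\pi_E$ be the projection of $X$ onto the coordinates with $J\cap E\ne\emptyset$. There are $e\alpha_r$ such coordinates, so $B_E=[\pi_EH_l]_{l\in E}$ is a square matrix.

We claim that $\det B_E$ is a nonzero polynomial in the entries of the $g_{l,i}$ and $A_{l,i}$. Number the nodes of $E$ by $\mathbb Z/e\mathbb Z$. For the node $l$ with number $p$, take $g_{l,i}=\varepsilon_{p+i}$. Let $A_{l,i}$ map the standard basis onto the vectors $u_j$, $j\neq l$, omitting the nodes numbered $p+1,\dots,p+i$. Consider a coordinate $\varepsilon_\iota\otimes u_J$ with $J\cap E\neq\emptyset$. It is produced by exactly one pair $(l,i)$: the node $l$ is the last node of $J\cap E$ at or before position $\iota$ in cyclic order. Thus $B_E$ is a signed permutation matrix, which proves the claim.

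Over a large enough field, we may therefore make every $B_E$ invertible. By \eqref{eq:checks}, the contents of $E$ are then determined by the vectors $\pi_EH_l(w_l)$, $l\notin E$. In particular, reconstruction holds.

It remains to bound the rank of $\pi_EH_l$ for $l\notin E$. The preimage under $A_{l,i}$ of $\mathrm{span}(u_j:j\notin E)$ has dimension at least $k-1-i$, and its $(r-1)$-th exterior power lies in the kernel of $\pi_EH_l$. The rank is therefore at most
\[
\alpha_r-\sum_{i<e}\binom{k-1-i}{r-1}=\alpha_r-\binom kr+\binom{k-e}r=\beta_r .
\]
\end{IEEEproof}

\subsection{Construction for two erasures and arbitrary $n$}

Label the nodes by distinct elements of $\F$. Let $V$ and $V'$ be the spaces of polynomials of degree at most $k$ and at most $k-1$. We evaluate $f_1\wedge\dots\wedge f_j\in\Lambda^jV$ at points $(t_1,\dots,t_j)$ as $\det[f_i(t_{i'})]$. An element of $\Lambda^jV$ is determined by its values on the $j$-subsets of any $k+1$ points. For an element of $\Lambda^jV'$, $k$ points suffice.

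Let $\mathcal H$ be the kernel of the wedge map $V\otimes\Lambda^{r-1}V\to\Lambda^rV$, as in a determinant code \cite{det,DLW}. An element of $\mathcal H$ is a polynomial $t\mapsto F(t)\in\Lambda^{r-1}V$ of degree at most $k$ that satisfies
\begin{align}\label{eq:alt}
\sum_{j=1}^{r}(-1)^jF(t_j)(t_1,\dots,t_{j-1},t_{j+1},\dots,t_r)=0 .
\end{align}
A file is a pair $(F_0,F_1)\in\mathcal H^2$ such that the polynomial $Q(t)=F_1(t)-tF_0(t)$ has all its coefficients in $\Lambda^{r-1}V'$. Node $t$ stores $F_0(t)$ and $Q(t)$.

\begin{IEEEproof}[Proof of Theorem \ref{thm:codes}, case 2]
A node stores $\binom{k+1}{r-1}+\binom k{r-1}=\alpha_r$ symbols. The polynomial $Q$ has $k+2$ coefficients, and $\Lambda^{r-1}V'$ has codimension $\binom k{r-2}$. So the space of files has dimension at least
\[
2\left[(k+1)\binom{k+1}{r-1}-\binom{k+1}r\right]-(k+2)\binom k{r-2}=\M_r .
\]

Suppose that nodes $s,s'$ fail, and let $T$ be the set of helpers. Let $Z$ be the space of polynomials in $V$ that vanish at $s$ and $s'$. Helper $t$ sends $F_0(t)$ modulo $\Lambda^{r-1}Z$ and $Q(t)$ modulo $\Lambda^{r-1}(Z\cap V')$. This takes $\alpha_r-\binom{k-1}{r-1}-\binom{k-2}{r-1}=\beta_r$ symbols. It reveals the values of $F_0(t)$ and $F_1(t)$ on every tuple that contains $s$ or $s'$.

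First apply \eqref{eq:alt} to $(s,\mathbf t)$, where $\mathbf t$ consists of $r-1$ helpers. This gives $F_0(s)(\mathbf t)$ and $F_1(s)(\mathbf t)$. Since $|T|=k$, it determines $Q(s)$. We obtain $Q(s')$ in the same way.

Next apply \eqref{eq:alt} to $(s,s',\mathbf t)$, where $\mathbf t$ consists of $r-2$ helpers. This gives $\Delta_i=F_i(s)(s',\mathbf t)-F_i(s')(s,\mathbf t)$ for $i=0,1$. We have
\[
Q(s)(s',\mathbf t)-Q(s')(s,\mathbf t)=\Delta_1-s'\Delta_0+(s'-s)F_0(s)(s',\mathbf t),
\]
so $F_0(s)(s',\mathbf t)$ is known. Hence $F_0(s)$ is known on all $(r-1)$-subsets of the $k+1$ points $T\cup\{s'\}$, and it is determined. The same holds for $F_0(s')$.

Finally, any $k$ nodes can repair two more, and $k+1$ values of $t$ determine $F_0$ and $F_1$. This proves reconstruction.
\end{IEEEproof}

\section{Outer bound for linear exact-repair codes}\label{sec:converse}

\subsection{Subspace viewpoint}\label{sec:viewpoint}

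Restricting a code to $N$ of its nodes preserves $\M$, $\alpha$ and $\beta$, so we assume $n=N$. Let $X$ be the quotient of $(\F^\alpha)^N$ by the code. Its dimension is $R=N\alpha-\M$. For an $e$-set $E$, let $P_E\subseteq X$ be the image of the words supported on $E$. By reconstruction, no nonzero codeword is supported on $E$. Hence $\dim P_E=e\alpha$.

The repair of $E$ is a linear identity $(w_l)_{l\in E}=\sum_{l\notin E}L_l(w_l)$ on codewords, in which each $L_l$ has rank at most $\beta$. The map $w\mapsto(w_l)_{l\in E}-\sum_{l\notin E}L_l(w_l)$ vanishes on the code, so it is defined on $X$. Let $K_E\subseteq X$ be its kernel. The map is bijective on $P_E$, and it has rank at most $e\beta$ on $P_{E'}$ whenever $E'\cap E=\emptyset$. Therefore
\begin{align}\label{eq:PK}
X=P_E\oplus K_E,\qquad \dim P_{E'}-\dim(P_{E'}\cap K_E)\le e\beta\quad\text{if }E\cap E'=\emptyset .
\end{align}
These are the only properties of the code that we use.

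\begin{theorem}\label{thm:subspace}
Fix $e\ge2$ and $0<\rho<\rho_e$, and let $N$ be large. Let $X$ be a vector space of dimension $R\geq1$, with a decomposition $X=P_E\oplus K_E$ for each $e$-subset $E$ of $[N]$. Suppose that the average of $\dim P_E$ equals $b(r)R$ for a real $r\in[0,\rho N]$. Then the average of $\dim P_{E'}-\dim(P_{E'}\cap K_E)$ over ordered pairs of disjoint $e$-sets is at least $c(r)R$.
\end{theorem}

\begin{remark}\label{rem:AK}
When $R=1$, the sets $E$ with $P_E=X$ form a set system, and the theorem bounds its number of disjoint pairs. For integer $r$, equality holds for the system of all $e$-sets that meet $[r]$. For $e=2$ and density above $1/2$, a clique has fewer disjoint pairs than this system \cite{AK}. Thus $\rho_2$ is best possible in Theorem \ref{thm:subspace}.
\end{remark}

The plan of the proof is as follows. The number of sets in a set system is replaced by the slope of a family of subspaces. We delete the vertices of $E$ one at a time and record how the slope falls. Lemma \ref{lem:one} compares one deletion with the system of sets meeting $[r]$, and Lemma \ref{lem:e} chains $e$ such comparisons.

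\subsection{Filtrations and the deletion process}

Let $\V=(V_i)_{i\in I}$ be a finite family of subspaces of $X\neq0$. For a subspace $Z\subseteq X$, let $w(Z)=\sum_i\dim(V_i\cap Z)$. The \emph{slope} of $\V$ is $\mu=w(X)/\dim X$. The family is \emph{semistable} if $w(Z)\le\mu\dim Z$ for every $Z$. For real $\lambda$, let
\[
G_\V(\lambda)=\max_{Z\subseteq X}\ \bigl(w(Z)-\lambda\dim Z\bigr).
\]

Consider a chain $0=Y_0\subsetneq Y_1\subsetneq\dots\subsetneq Y_t=X$. We call the quotients $Y_j/Y_{j-1}$ its \emph{pieces}. A subspace $Z$ induces the subspace $\gr_jZ=((Z\cap Y_j)+Y_{j-1})/Y_{j-1}$ of the $j$-th piece, of dimension $\dim(Z\cap Y_j)-\dim(Z\cap Y_{j-1})$. Since $\gr_j(V_i\cap Z)\subseteq\gr_jV_i\cap\gr_jZ$, for all reals $\lambda_1,\dots,\lambda_t$ we have
\begin{align}\label{eq:graded}
\sum_i\dim(V_i\cap Z)\le\sum_j\bigl[\lambda_j\dim\gr_jZ+G_{\gr_j\V}(\lambda_j)\bigr].
\end{align}

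The \emph{Harder--Narasimhan (HN) filtration} of $\V$ is obtained as follows. Among the nonzero subspaces that maximize $w(Y)/\dim Y$, let $Y_1$ have the largest dimension. Then continue with the induced family on $X/Y_1$. By construction, the families $\gr_j\V$ are semistable, with slopes $\nu_1>\dots>\nu_t$. If $R_j$ is the dimension of the $j$-th piece, then
\begin{align}\label{eq:HN}
G_\V(\lambda)=\sum_jR_j(\nu_j-\lambda)_+ .
\end{align}
Here ``$\le$'' follows from \eqref{eq:graded}, and ``$\ge$'' follows by taking $Z$ to be one of the $Y_j$.

We will twice use summation by parts in the following form:
\begin{align}\label{eq:abel}
\lambda_1\ge\dots\ge\lambda_t,\quad \sum_{i\le j}p_i\le\sum_{i\le j}p'_i\ \text{ for all $j$, with equality for $j=t$}
\quad\Longrightarrow\quad\sum_j\lambda_jp_j\le\sum_j\lambda_jp'_j .
\end{align}

A family is \emph{$s$-uniform on $a$ vertices} if it is indexed by the $s$-subsets of an $a$-set. For a set $E$ of vertices, $\V-E$ is the subfamily indexed by the subsets disjoint from $E$.

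Starting from a semistable $s$-uniform family of slope $\mu_0$, one step of the \emph{deletion process} is:
\begin{enumerate}
\item choose a vertex $i$ uniformly at random;
\item form the HN filtration of $\V-\{i\}$;
\item choose one of its pieces with probability proportional to the dimension.
\end{enumerate}
The result is a semistable $s$-uniform family on $a-1$ vertices, so the step can be repeated. Let $\mu_j$ be the slope after $j$ steps.

\begin{lemma}\label{lem:process}
In the deletion process,
\[
0\le\mu_0-\mu_1\le\binom{a-1}{s-1},\qquad \Ex[\mu_0-\mu_1]=\frac{s\mu_0}{a}.
\]
Moreover, the average of $G_{\V-E}(\lambda)$ over all $j$-sets $E$ is at most $\dim X\cdot\Ex(\mu_j-\lambda)_+$, with equality for $j=1$.
\end{lemma}

\begin{IEEEproof}
Deleting members can only decrease $w$, so the largest HN slope of $\V-\{i\}$ is at most $\mu_0$. For every subspace $Y$, semistability gives $w(X)-w(Y)\ge\mu_0\dim(X/Y)$. Each of the $\binom{a-1}{s-1}$ deleted members contributes at most $\dim(X/Y)$ to the left side. Taking $Y=Y_{t-1}$ bounds the smallest HN slope from below.

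Each member is deleted with probability $s/a$, which gives the mean. The last statement is \eqref{eq:HN} for $j=1$. For larger $j$ it follows by induction, using \eqref{eq:graded} with all $\lambda_j$ equal to $\lambda$.
\end{IEEEproof}

From now on, let
\[
D_a=\binom{a-1}{e-1},\qquad m_a(r)=\binom ae-\binom{a-r}e,\qquad \delta_a(r)=m_a(r)-m_{a-1}(r).
\]
For integer $r$, $m_a(r)$ counts the $e$-subsets of $[a]$ that meet $[r]$. In that set system, the vertices in $[r]$ have degree $D_a$ and the others have degree $\delta_a(r)$. For all real $r$,
\begin{align}\label{eq:mean}
\frac{e\,m_a(r)}a=\frac raD_a+\Bigl(1-\frac ra\Bigr)\delta_a(r).
\end{align}

We first need an estimate for families indexed by single vertices.

\begin{lemma}\label{lem:vertex}
Run the deletion process on a semistable $1$-uniform family on $a\ge e$ vertices, of slope $g=a-h$. Let $S_j=\mu_j-(g-j)$. Then $0\le S_e\le e$. If $g>e$ and $0<\tau\le1-e/g$, then
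\[
\binom ae\,\Ex(S_e-\tau)_+\le hD_a-\tau\,m_a(h).
\]
\end{lemma}

\begin{IEEEproof}
By Lemma \ref{lem:process}, the increment $\xi=S_{j+1}-S_j$ lies in $[0,1]$, and the conditional mean of $1-\xi$ is $(g-j+S_j)/(a-j)$. Also $\Ex S_e=eh/a$.

Define $\tau_e=\tau$ and $1/\tau_j=1/\tau_{j+1}-1/(g-j)$ for $j=e-1,\dots,0$. Then $1/\tau_j\ge1/\tau-e/(g-e)\ge1$. Since $\tau_{j+1}-S_j\le1$, we have $(\tau_{j+1}-S_j-\xi)_+\le(\tau_{j+1}-S_j)_+(1-\xi)$. Conditionally on the first $j$ steps, it follows that
\begin{align*}
\Ex\Bigl(1-\frac{S_{j+1}}{\tau_{j+1}}\Bigr)_+
\le\frac{g-j}{a-j}\Bigl(1-\frac{S_j}{\tau_{j+1}}\Bigr)_+\Bigl(1+\frac{S_j}{g-j}\Bigr)
\le\frac{g-j}{a-j}\Bigl(1-\frac{S_j}{\tau_j}\Bigr)_+ .
\end{align*}
As $S_0=0$, we obtain $\Ex(\tau-S_e)_+\le\tau\binom ge/\binom ae$. The lemma follows from $(S_e-\tau)_+=S_e-\tau+(\tau-S_e)_+$ and $\frac ea\binom ae=D_a$.
\end{IEEEproof}

\subsection{Deleting one vertex}

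For every $0<\rho<\rho_e$, there are constants $\theta\in(0,1/e)$ and $\omega\in(\rho,1)$ such that
\begin{align}
1-(1-\rho)^e-(1-\theta)\rho&<\theta\omega,\label{eq:C1}\\
\frac1{\omega-\rho}\int_\rho^\omega(1-u)^{e-1}du&>1-\theta .\label{eq:C2}
\end{align}
Since both inequalities are strict, it suffices to check this with $\theta=1/e$. For $e=2$, they read $3\rho-2\rho^2<\omega<1-\rho$, which is solvable when $\rho<\rho_2$. For $e\ge3$, Bernoulli's inequality shows that they follow from $(e^2-e+1)\rho<\omega<\frac2{e(e-1)}-\rho$, which is solvable when $\rho<\rho_e$.

Inequality \eqref{eq:C2} implies
\begin{align}\label{eq:low}
1-(1-\rho)^{e-1}<\theta .
\end{align}
The left side of \eqref{eq:C1} is therefore increasing on $[0,\rho]$, while that of \eqref{eq:C2} is decreasing. So both inequalities hold, with a uniform margin, when $\rho$ is replaced by any number in $[0,\rho]$.

\begin{lemma}\label{lem:one}
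Fix $\rho,\theta,\omega$ as above, and let $a$ be large. Run the deletion process on a semistable $e$-uniform family on $a$ vertices, of slope $m_a(r)$ with $0\le r\le\rho a$. Let $\Delta=\mu_0-\mu_1$. Then, for every $\ell\in[\theta D_a,D_a]$,
\begin{align}\label{eq:one}
\Ex(\ell-\Delta)_+\le\Bigl(1-\frac ra\Bigr)\bigl(\ell-\delta_a(r)\bigr).
\end{align}
\end{lemma}

\begin{IEEEproof}
Write $\mathcal P=(P_E)$ for the family, $X$ for the ambient space, $R=\dim X$, $m=m_a(r)$ and $D=D_a$. By Lemma \ref{lem:process} and \eqref{eq:mean}, inequality \eqref{eq:one} is equivalent to
\begin{align}\label{eq:goal}
a\,\Ex(\Delta-\ell)_+\le r(D-\ell).
\end{align}
Since $\Delta\le D$, we have $(\Delta-\ell)_+\le\frac{D-\ell}{D-\theta D}(\Delta-\theta D)_+$. So we may assume $\ell=\theta D$.

{\bf Step 1: a family indexed by the vertices.} For each vertex $i$, let $V_i\subseteq X$ attain the maximum in $G_{\mathcal P-\{i\}}(m-\ell)$. By Lemma \ref{lem:process},
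\begin{align}\label{eq:double}
aR\,\Ex(\ell-\Delta)_+=\sum_E\sum_{i\notin E}\dim(P_E\cap V_i)-(m-\ell)\sum_i\dim V_i .
\end{align}
Take the HN filtration $(Y_j)$ of the $1$-uniform family $\V=(V_i)$. Let its pieces have dimensions $R_j$ and slopes $g_j=a-h_j$. Then $h_j$ increases with $j$, and $\sum_i\dim V_i=\sum_jR_jg_j$.

Let $\tau(h)$ be any function such that $\tau(h)-h$ is non-increasing. Then the numbers $\lambda_j=g_j-e+\tau(h_j)$ are non-increasing. Apply \eqref{eq:graded} to the family $\V-E$ and the subspace $Z=P_E$, and sum over $E$. Semistability of $\mathcal P$ gives $\sum_E\dim(P_E\cap Y_j)\le m\dim Y_j$. So by \eqref{eq:abel},
\[
\sum_E\sum_j\lambda_j\dim\gr_jP_E\le m\sum_j\lambda_jR_j .
\]
Let $S^{(j)}$ be the variable $S_e$ of Lemma \ref{lem:vertex} for the family $\gr_j\V$. By Lemma \ref{lem:process},
\[
\sum_EG_{\gr_j\V-E}(\lambda_j)\le R_j\binom ae\,\Ex\bigl(S^{(j)}-\tau(h_j)\bigr)_+ .
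\]
Substitute these bounds into \eqref{eq:double}. Using $(\Delta-\ell)_+=(\ell-\Delta)_++\Delta-\ell$ and $a\,\Ex\Delta=em$, we obtain
\begin{align}\label{eq:Phi}
a\,\Ex(\Delta-\ell)_+\le\sum_j\frac{R_j}R\,\Phi_j(\tau(h_j)),\qquad
\Phi_j(\tau)=\tau m+\binom ae\Ex(S^{(j)}-\tau)_+-\ell h_j .
\end{align}

{\bf Step 2: the choice of $\tau$.} For $0\le h\le\omega a+e$, let
\[
t(h)=(D-\ell)\,\frac{h-r}{m_a(h)-m_a(r)},
\]
extended by continuity at $h=r$. The quotient $(m_a(h)-m_a(r))/(D(h-r))$ is a polynomial in $r/a$ and $h/a$. Up to an error $O(1/a)$ in its coefficients, it is the average of $(1-u)^{e-1}$ between $r/a$ and $h/a$. By \eqref{eq:C2}, for large $a$ it exceeds $1-\theta$ by a fixed margin. Hence
\[
0<t(h)\le1-\frac e{a-h}\qquad\text{and}\qquad |t'(h)|=O(1/a).
\]
Define $\tau(h)=t(h)$ for $h\le\omega a$, and $\tau(h)=\min\{e,\ t(\omega a)+h-\omega a\}$ for $h>\omega a$. Then $\tau(h)-h$ is non-increasing, as required.

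We claim that $\Phi_j(\tau(h_j))\le r(D-\ell)$ for every $j$. If $h_j\le\omega a+e$, Lemma \ref{lem:vertex} gives
\[
\Phi_j(t(h_j))\le h_j(D-\ell)-t(h_j)\bigl(m_a(h_j)-m_a(r)\bigr)=r(D-\ell).
\]
If $h_j\ge\omega a$, then $S^{(j)}\le e$ and \eqref{eq:C1} give
\[
\Phi_j(e)=em-\ell h_j\le aD\bigl[1-(1-r/a)^e+O(1/a)-\theta\omega\bigr]\le r(D-\ell).
\]
These two bounds prove the claim when $h_j\le\omega a$ and when $h_j\ge\omega a+e$, where $\tau(h_j)=e$. In between, $t(h_j)\le\tau(h_j)\le e$, and the claim follows because $\Phi_j$ is convex. Now \eqref{eq:Phi} gives \eqref{eq:goal}.
\end{IEEEproof}

\subsection{Deleting $e$ vertices}

In the system of sets meeting $[r]$, a random $e$-set avoids $[r]$ with probability $x(r)$, and deleting it leaves $m_k(r)$ sets. The next lemma says that no semistable family does better.

\begin{lemma}\label{lem:e}
Fix $0<\rho<\rho_e$. There is an $\eta\in(0,1)$ such that the following holds for large $N$. Run the deletion process on a semistable $e$-uniform family on $N$ vertices, of slope $m_N(r)$ with $0\le r\le\rho N$. Let $\lambda=m_N(r)-(1-\eta)D_N$. Then
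\[
\Ex(\mu_e-\lambda)_+\le x(r)\bigl(m_k(r)-\lambda\bigr).
\]
\end{lemma}

\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

\subsection{Proof of the outer bound}\label{sec:proof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:subspace}]
Fix $\rho'\in(\rho,\rho_e)$, and let $\eta$ be given by Lemma \ref{lem:e} for $\rho'$. Define a function $\Gamma$ by $\Gamma(b(r'))=c(r')$ for $0\le r'\le\rho'N$. As polynomials in $r'/N$, the functions $x$ and $y$ agree with $(1-r'/N)^e$ and $(1-r'/N)^{2e}$ up to $O(1/N)$ in each coefficient. Consequently,
\begin{align}\label{eq:Gamma}
\Gamma(z)=z^2+O(1/N),\qquad\Gamma'(z)=2z+O(1/N),\qquad\Gamma''(z)=2+O(1/N).
\end{align}
In particular, $\Gamma$ is convex for large $N$. Let $L$ be its tangent line at $b(r)$.

Take the HN filtration $(Y_j)$ of $\mathcal P=(P_E)$. Let its pieces have dimensions $R_j$ and slopes $b_j\binom Ne$. The average of $\dim\gr_jP_E$ over $E$ is $b_jR_j$, and $\sum_jb_jR_j=b(r)R$. Put $\lambda_j=b_j\binom Ne-(1-\eta)D_N$, which decreases with $j$.

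Since $X=P_E\oplus K_E$, we have $\dim(K_E\cap Y_j)\le\dim Y_j-\dim(P_E\cap Y_j)$, with equality when $Y_j=X$. By \eqref{eq:graded} and \eqref{eq:abel},
\[
\sum_{E'\cap E=\emptyset}\dim(P_{E'}\cap K_E)\le\sum_j\Bigl[\lambda_j(R_j-\dim\gr_jP_E)+G_{\gr_j\mathcal P-E}(\lambda_j)\Bigr].
\]
Let $\gamma_j=\Ex(\mu_e-\lambda_j)_+$ for the deletion process started from $\gr_j\mathcal P$. Average the last inequality over $E$, and apply Lemma \ref{lem:process}. Each $E$ is disjoint from $\binom ke$ sets $E'$. So the average in the theorem is at least $\sum_jc_jR_j$, where
\[
c_j=b_j-\frac{\lambda_j(1-b_j)+\gamma_j}{\binom ke}.
\]
We show that $c_j\ge L(b_j)$ for every $j$.

Suppose first that $b_j=b(r')$ with $0\le r'\le\rho'N$. Then $1-b_j=x(r')$, and Lemma \ref{lem:e} gives
\[
c_j\ge b(r')-x(r')\frac{m_k(r')}{\binom ke}=1-2x(r')+y(r')=\Gamma(b_j)\ge L(b_j).
\]

Otherwise, $b_j>b(\rho'N)$, so $b_j-b(r)=\Omega(1)$. Slopes never increase in the deletion process, so $\gamma_j\le D_N$. This gives $c_j\ge b_j^2-O(1/N)$. By \eqref{eq:Gamma}, $L(b_j)=b_j^2-(b_j-b(r))^2+O(1/N)$. Hence $c_j\ge L(b_j)$ for large $N$.

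Since $L$ is affine, we conclude that $\sum_jc_jR_j\ge L(b(r))R=c(r)R$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:converse}]
With $R=N\alpha-\M$, the condition $\alpha/\M=\bar\alpha(r)$ says that $e\alpha=b(r)R$. By \eqref{eq:PK} and Theorem \ref{thm:subspace}, $e\beta\ge c(r)R$. Dividing by $e\M=(Nb(r)-e)R$ gives $\beta/\M\ge\bar\beta(r)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary \ref{cor:optimal}]
By taking several copies of a code and appending zero symbols, we can raise $\alpha/\M$ to any larger rational number without changing $\beta/\M$. So the first statement follows from Theorems \ref{thm:codes} and \ref{thm:converse}. The lower bound in the second follows in the same way, by continuity.

For the upper bound, use the coordinates $(b,c)$ of Remark \ref{rem:compare}. Space-sharing between the codes with indices $\lfloor r\rfloor$ and $\lfloor r\rfloor+1$ achieves a chord of $\Gamma$ over an interval of length $O(1/N)$. By \eqref{eq:Gamma}, this chord exceeds $\Gamma$ by $O(1/N^2)$. On the other hand, $c(0)=c(1)=0$ and $\Gamma''\ge1$. So $c(r)\ge\frac12b(r)(b(r)-b(1))=\Omega(r^2/N^2)$ for $r\ge2$.
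\end{IEEEproof}

\section{Conclusion}\label{sec:conclusion}

We determined $\Omega(k)$ interior points of the exact-repair tradeoff for centralized repair of $e\ge2$ failures, for linear codes with $d=k$ and $k$ large. For two failures, the points are achieved by explicit codes of every length, and they extend to $\beta/\alpha=1/2-o(1)$.

Several questions remain open. For $e=2$ and large $k$, our codes beat the layered codes for $\beta/\alpha<8/9$, and they may be optimal on most or all of that range. By Remark \ref{rem:AK}, a proof would have to use more than \eqref{eq:PK}, for instance that $P_E$ is a direct sum of subspaces attached to single nodes. We also do not know whether space-sharing between consecutive points is exactly optimal, or whether the codes for $e\ge3$ extend to $n>k+e$. Finally, it would be interesting to extend the converse to $d>k$, and to nonlinear codes, perhaps through the conditional copies of \cite{tian26}.

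\appendix[Proof of Lemma \ref{lem:e}]

Fix $\rho'\in(\rho,\rho_e)$, and choose $\theta<1/e$ and $\omega$ satisfying \eqref{eq:C1} and \eqref{eq:C2} for $\rho'$. Put
\[
\eta=1-e\theta,\qquad\kappa=\eta/e,\qquad D=D_N,\qquad q=1-r/N,\qquad\delta=1-q^{e-1}.
\]
By \eqref{eq:low}, $\theta-\delta=\Omega(1)$. Let $u_j=(\mu_j-\lambda)/D$. Then $u_0=1-\eta$, and $u_j\le1-\eta$ for all $j$. We construct convex functions $\Psi_e,\dots,\Psi_0$, with $\Psi_e(u)=u_+$, such that $\Psi_j(u_j)$ is a supermartingale.

{\bf Step 1: affine functions.} For $0\le j<e$, write $a=N-j$. For $u\in[-1,1]$, define $r_j(u)$ by $m_a(r_j(u))=\lambda+uD$, taking the solution below $a-e+1$. Near $r$, the derivative of $m_a$ is $D(q^{e-1}+O(1/N))$. Hence $r_j(u)=r+O(1)$ and $dr_j/du=O(1)$. In particular, $r_j(u)\le\rho'a$. The point $u_j^*=(m_{N-j}(r)-\lambda)/D$ equals $1-\eta-j\delta+O(1/N)$ and satisfies $r_j(u_j^*)=r$.

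Let $A_e(u)=u$. Given an affine function $A_{j+1}$, define
\[
T_j(v,s)=\Bigl(1-\frac sa\Bigr)A_{j+1}\Bigl(v-\frac{\delta_a(s)}D\Bigr),\qquad f_j(u)=T_j(u,r_j(u)),
\]
and let $A_j$ be the tangent line of $f_j$ at $u_j^*$. For $s=r+O(1)$ and bounded $v$, we have $\delta_a(s)/D=\delta+O(1/N)$ and $\partial T_j/\partial s=O(1/N)$. By downward induction on $j$,
\begin{align}\label{eq:A}
A_j(u)=q^{e-j}\bigl(u-(e-j)\delta\bigr),\quad\text{up to $O(1/N)$ in both coefficients.}
\end{align}
Also $A_j(u_j^*)=(1-\frac r{N-j})A_{j+1}(u_{j+1}^*)$. Since $u_0^*=u_0$, this gives
\begin{align}\label{eq:value}
A_0(u_0)=u_e^*\prod_{j=0}^{e-1}\Bigl(1-\frac r{N-j}\Bigr)=x(r)\,\frac{m_k(r)-\lambda}D .
\end{align}

We claim that $f_j$ is concave on $[-1,1]$, so that $f_j\le A_j$ there. Write $A_{j+1}(v)=p(v-v_0)$, where $p>0$ and $v_0=O(1)$. Let $\sigma=a-r_j(u)$ and $M=\binom\sigma e$. Then $M=\binom ae-\lambda-uD$ is affine in $u$. Since $\sigma\binom{\sigma-1}e=(\sigma-e)M$,
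\[
f_j(u)=\frac p{aD}\bigl[\,C\sigma-(\sigma-e)M\,\bigr],\qquad C=\binom{a-1}e-\lambda-v_0D .
\]
We have $C>0$ for large $N$. As a function of $M$, $\sigma$ is concave, being the inverse of an increasing convex function. The function $(\sigma-e)M$ is convex in $M$, because its derivative $\sigma-e+\bigl(\sum_{i<e}\frac1{\sigma-i}\bigr)^{-1}$ increases with $\sigma$. This proves the claim.

{\bf Step 2: the functions $\Psi_j$.} Let $z_j=-(e-j)\kappa$ and $w_j=(e-j)\theta$. For $j<e$ and large $N$, \eqref{eq:A} gives $A_j(z_j)<0$ and $A_j(w_j)=\Omega(1)$. Let $\Psi_j$ be the continuous function that vanishes on $(-\infty,z_j]$, is affine on $[z_j,w_j]$, and equals $A_j$ on $[w_j,\infty)$. It is convex and nondecreasing. For every $j\le e$, there are $p_1,p_2\ge0$, depending on $j$, such that
\[
\Psi_j(u)=p_1(u-z_j)_++p_2(u-w_j)_+,\qquad A_j(u)=p_1(u-z_j)+p_2(u-w_j).
\]

{\bf Step 3: the supermartingale property.} Condition on the first $j$ steps. Write $u=u_j$ and $\Delta=\mu_j-\mu_{j+1}$, so that $u_{j+1}=u-\Delta/D$. We show that $\Ex\Psi_{j+1}(u_{j+1})\le\Psi_j(u)$. If $u\le z_{j+1}$, the left side is zero. So assume $u>z_{j+1}$.

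The current family is semistable of slope $m_a(r_j(u))$, and $0\le r_j(u)\le\rho'a$. For $v\in[w_j,1-\eta]$, both $v-z_{j+1}$ and $v-w_{j+1}$ lie in $[\theta,1-\kappa]$. For large $N$, the corresponding multiples of $D$ therefore lie in $[\theta D_a,D_a]$. Applying Lemma \ref{lem:one} to each of the two terms of $\Psi_{j+1}$, we get
\begin{align}\label{eq:step}
\Ex\,\Psi_{j+1}(v-\Delta/D)\le T_j(v,r_j(u)).
\end{align}

If $u\ge w_j$, take $v=u$. Then $\Ex\Psi_{j+1}(u_{j+1})\le f_j(u)\le A_j(u)=\Psi_j(u)$.

If $z_{j+1}<u<w_j$, let $t=(u-z_{j+1})/(w_j-z_{j+1})$. Then $u-\Delta/D\le t(w_j-\Delta/D)+(1-t)z_{j+1}$. The function $\Psi_{j+1}$ is convex, nondecreasing, and zero at $z_{j+1}$. So \eqref{eq:step} with $v=w_j$ gives
\[
\Ex\Psi_{j+1}(u_{j+1})\le t\,T_j(w_j,r_j(u))\le t\,f_j(w_j)+O\Bigl(\frac{w_j-u}N\Bigr)\le t\,A_j(w_j)+O\Bigl(\frac{w_j-u}N\Bigr).
\]
On the other hand, $\Psi_j(u)=t'A_j(w_j)$ with $t'=(u-z_j)/(w_j-z_j)$, and
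\[
t'-t=\frac{\kappa\,(w_j-u)}{(w_j-z_j)(w_j-z_{j+1})}=\Omega(w_j-u).
\]
Since $A_j(w_j)=\Omega(1)$, the required inequality holds for large $N$.

Finally, $u_0=1-\eta=w_0$, so $\Psi_0(u_0)=A_0(u_0)$. Therefore
\[
\Ex(\mu_e-\lambda)_+=D\,\Ex\Psi_e(u_e)\le D\,A_0(u_0),
\]
and the lemma follows from \eqref{eq:value}. \hfill$\blacksquare$

\end{document}
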